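\documentclass[11pt,letterpaper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\H}{\mathcal H}
\renewcommand{\d}{{\rm d}}
\newcommand{\w}{{\bf w}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ga}{\Gamma}

\begin{document}

\title{Hyperbolic structures on groups with a $BN$-pair\\ and on Kac--Moody lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a group with a $BN$-pair of finite rank and let $W$ be its Weyl group. We classify the cobounded actions of $G$ on hyperbolic spaces in which $B$ has bounded orbits. They correspond exactly to the hyperbolic structures on $W$ whose word length is coarsely monotone along the Bruhat graph. We then determine, in terms of $W$, the entire poset of hyperbolic structures of every simply connected split Kac--Moody group over a finite field whose order exceeds the rank. For groups of hyperbolic type, such as $E_{10}(\mathbb F_q)$, every structure of general type is obtained from one of the two buildings by collapsing a family of galleries. There are continuum many such structures, and exactly two of them are maximal.
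\end{abstract}

\tableofcontents

\section{Introduction}

Abbott, Balasubramanya and Osin \cite{ABO} organized all cobounded actions of a group $G$ on hyperbolic spaces into one partially ordered set. For a generating set $X$ of $G$, we write $|\cdot|_X$, $\d_X$ and $\Ga(G,X)$ for the word length, the word metric and the Cayley graph. Put $X\preceq Y$ if $|\cdot|_X$ is bounded on $Y$. Let $[X]$ be the class of $X$ under the equivalence relation associated with this preorder.

\begin{defn}[\cite{ABO}]
The poset $\H(G)$ of \emph{hyperbolic structures} on $G$ consists of the classes $[X]$ for which $\Ga(G,X)$ is hyperbolic.
\end{defn}

The least element $[G]$ is called \emph{trivial}. Any other structure is of one of three kinds. It is \emph{lineal} if the boundary of $\Ga(G,X)$ has two points, and \emph{orientable} if moreover $G$ fixes both. If the boundary is infinite, the structure is \emph{quasi-parabolic} when $G$ fixes a point of it, and of \emph{general type} otherwise. The structures of general type form the subposet $\H_{gt}(G)$.

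The main difficulty left by \cite[Section 8]{ABO} is to understand the last two kinds. Complete answers are known for various solvable groups (see the survey \cite{Bal}), for higher rank lattices \cite{Hae}, and for irreducible lattices in products of standard rank one groups \cite{BCFS}. In all these cases $\H_{gt}(G)$ is finite. At the other extreme, for large classes of groups the actions of general type admit no smooth classification \cite{OO}, and the known methods produce examples without showing that any list of them is complete.

We prove such a completeness result for groups acting on buildings. It applies in particular to Kac--Moody groups over finite fields. Modulo their finite centers, these include many finitely presented simple groups with property (T) \cite{CR}. By the work of Caprace and Fujiwara \cite{CF}, they nevertheless have rank one isometries and infinite dimensional spaces of pseudocharacters. We show that all their hyperbolic structures are accounted for by the Weyl group.

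\section{Main results}

\paragraph{2.1. Groups with a $BN$-pair.}
Let $(W,S)$ be a Coxeter system with length function $\ell$. Throughout the paper $S$ is finite, and generating sets $L$ of $W$ are assumed to contain $1$. A reflection $t$ is an \emph{inversion} of $w\in W$ if $\ell(tw)<\ell(w)$.

\begin{defn}\label{def-mon}
A structure $[L]\in\H(W)$ is \emph{monotone} if there is a constant $C$ such that
$$
|tw|_L\le |w|_L+C
$$
for every $w\in W$ and every inversion $t$ of $w$. The monotone structures form a subposet $\H_m(W)$ of $\H(W)$.
\end{defn}

The condition does not depend on the representative $L$ (Lemma \ref{mon}). For a subgroup $B\le G$, let $\H(G,B)$ consist of the structures $[X]\in\H(G)$ such that $|\cdot|_X$ is bounded on $B$.

\begin{thm}\label{main1}
Let $G$ be a group with a $BN$-pair of type $(W,S)$.
\begin{enumerate}
\item[(a)] The map $[L]\mapsto[BLB]$ is an isomorphism of posets $\H_m(W)\to\H(G,B)$.
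\item[(b)] Let $[L]\in\H_m(W)$ be non-trivial. Then $[BLB]$ is orientable lineal, quasi-parabolic, or of general type according as $W$ fixes two points, one point, or no point of $\partial\Ga(W,L)$.
\item[(c)] Every orientable lineal structure on $W$ is monotone.
\end{enumerate}
\end{thm}

No local finiteness is assumed. If $G$ is locally compact and $B$ is compact and open, as for complete Kac--Moody groups over finite fields, then $\H(G,B)$ accounts for all continuous cobounded actions of $G$ on hyperbolic spaces.

\paragraph{2.2. Kac--Moody lattices.}
Let $\Lambda$ be the simply connected split minimal Kac--Moody group over $\mathbb F_q$ associated with a generalized Cartan matrix. Let $(W,S)$ be its Weyl group. We assume that
$$
q>|S|\ge 2
$$
and call $\Lambda$ a \emph{Kac--Moody lattice}. It has two $BN$-pairs $(B_+,N)$ and $(B_-,N)$ of type $(W,S)$. The next theorem describes all of $\H(\Lambda)$, with no hypothesis on the actions.

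\begin{thm}\label{main2}
For every Kac--Moody lattice $\Lambda$, we have
$$
\H(\Lambda)=\H(\Lambda,B_+)\cup\H(\Lambda,B_-)\cup\mathcal M,
$$
where the following hold.
\begin{enumerate}
\item[(a)] The posets $\H(\Lambda,B_\pm)$ are isomorphic to $\H_m(W)$ and share only the trivial structure. No non-trivial element of one is comparable to a non-trivial element of the other.
\item[(b)] The set $\mathcal M$ of the remaining structures consists of orientable lineal structures, each comparable only to itself and to the trivial one. It is in bijection with the set of pairs $(\varphi_+,\varphi_-)$ of non-zero pseudocharacters of $W$, taken up to a common non-zero scalar.
\end{enumerate}
\end{thm}

In particular, $\H(\Lambda)$ depends only on $(W,S)$ and not on the field. If $W$ is irreducible affine and $|S|\ge3$, then $\H(W)$ is a single point (Lemma \ref{affine}), and so is $\H(\Lambda)$. This agrees with Haettel's theorem \cite{Hae}. If $W$ is infinite dihedral, the only non-trivial structures come from the two trees, as in \cite{BCFS}.

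\paragraph{2.3. Groups of hyperbolic type.}
We say that $(W,S)$ is of \emph{hyperbolic type} if $S$ is the set of reflections in the faces of a finite volume Coxeter simplex in $\mathbb H^n$, $n\ge2$. The Weyl groups of all hyperbolic Kac--Moody algebras of rank at least $3$ are of this kind. Let $P=S\cup\{1\}$ if $n=2$, and let $P$ be the union of all proper standard parabolic subgroups of $W$ if $n\ge3$.

An element $u$ is a \emph{factor} of $w\in W$ if $w=aub$ with $\ell(w)=\ell(a)+\ell(u)+\ell(b)$. A subset of $W$ is \emph{factorial} if it contains all factors of its elements.

\begin{thm}\label{main3}
Let $G$ have a $BN$-pair of hyperbolic type. The structures of general type in $\H(G,B)$ are exactly the classes $[BLB]$, where $L\supseteq P$ is factorial and $\Ga(W,L)$ is unbounded. They form a poset with largest element $[BPB]$, which contains a copy of the poset of subsets of $\mathbb N$.

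Consequently, if $\Lambda$ is a Kac--Moody lattice of hyperbolic type, then $\H_{gt}(\Lambda)$ is the disjoint union of two copies of this poset. It has cardinality $2^{\aleph_0}$ and exactly two maximal elements.
\end{thm}

For other Coxeter groups we do not have such an explicit list. There our theorems reduce the problem to $W$, and $\H_m(W)$ may itself be complicated.

\paragraph{2.4. Methods and earlier work.}
The combinatorial input is that a retraction of a building onto an apartment folds a minimal gallery a bounded number of times. This is a form of Lusztig's conjecture on the boundedness of the $\mathbf a$-function, proved by Chen and Hu \cite{CH}. We include a proof of the form we need. The idea of counting pairwise crossing walls is theirs.

We transfer hyperbolicity from an apartment to the building by a coarse version of the usual proof that buildings are CAT(0) \cite{AB}. The reduction of actions of $\Lambda$ to one of its two buildings is in the spirit of the superrigidity theorems in \cite{MS,BCFS}. For lineal and quasi-parabolic structures we use a theorem of Burger and Monod \cite{BM}.

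\paragraph{2.5. Organization of the paper.}
Section 3 collects background, and Section 4 contains the bound on folds. Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in Sections 5, 6 and 7. Section 8 lists some questions.

\section{Preliminaries}

\subsection{Hyperbolic spaces}

We write $(x|y)_z$ for the Gromov product and $\delta$ for a hyperbolicity constant. The symbol $O(1)$ denotes a quantity bounded in terms of the group and the space under consideration. We use the Morse lemma, the classification of actions \cite[Section 4.1]{ABO}, and the following standard facts.

\begin{enumerate}
\item[(H1)] An isometry that moves $x$ and $y$ by at most $\e$ moves every point of $[x,y]$ by at most $3\e+4\delta$ \cite[Lemma 5.10]{ABO}. A similar bound holds along a uniform quasi-geodesic ray from $x$ to a boundary point fixed by the isometry.
\item[(H2)] The set of points moved at most $\e$ by each of two given independent loxodromic isometries is bounded.
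\item[(H3)] There is no quadrilateral all of whose sides are longer than $2R+16\delta$ and in which the two neighbors of each vertex have Gromov product at most $R$ at that vertex \cite[Lemma 6.12]{ABO}.
\end{enumerate}

A \emph{quasi-character} of $G$ is a function $\beta\colon G\to\mathbb R$ such that $\beta(gh)-\beta(g)-\beta(h)$ is bounded. It is a \emph{pseudocharacter} if also $\beta(g^n)=n\beta(g)$ for all $n\in\mathbb Z$. Every quasi-character is boundedly close to a unique pseudocharacter.

\begin{enumerate}
\item[(H4)] If $[X]\in\H(G)$ and $G$ fixes $\xi\in\partial\Ga(G,X)$, then the height function towards $\xi$ is boundedly close on $G$ to a non-zero pseudocharacter $\beta$, the \emph{Busemann pseudocharacter}. An element $g$ is loxodromic if and only if $\beta(g)\ne0$.

For an orientable lineal structure, $\beta\colon(G,\d_X)\to\mathbb R$ is a quasi-isometry. This gives a bijection between orientable lineal structures and non-zero pseudocharacters up to scalars. Every lineal structure is minimal among non-trivial structures. See \cite[Sections 4.2 and 4.3]{ABO}.
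\end{enumerate}

\begin{lem}\label{comm}
Let $[X]\in\H(G)$ be quasi-parabolic or of general type, and let $H$ be an unbounded commensurated subgroup of $G$. Then the action of $H$ on $\Ga(G,X)$ is not lineal. If $[X]$ is of general type, then so is the action of $H$.
\end{lem}

\begin{proof}
Commensurable subgroups have the same limit set, so the limit set of $H$ is $G$-invariant. If it had two points, $[X]$ would be lineal. If $H$ is parabolic or quasi-parabolic, its fixed point is the only fixed point of each of its finite index subgroups. That point is therefore fixed by $G$.
\end{proof}

\subsection{Coxeter groups and buildings}

Our reference is \cite{AB}. Let $w=s_1\cdots s_m$ be a reduced word, with \emph{prefixes} $w_i=s_1\cdots s_i$. The inversions of $w$ are the reflections $t_i=w_iw_{i-1}^{-1}$. Deleting the letters in positions $i_1<\dots<i_k$ produces the element
\begin{equation}\label{delete}
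t_{i_1}t_{i_2}\cdots t_{i_k}w.
\end{equation}

Let $(\cdot,\cdot)$ be the bilinear form of the standard geometric representation of $W$, and let $\Phi(w)$ be the set of positive roots $\alpha$ with $w^{-1}\alpha<0$. For $s\in S$, the simple root $\alpha_s$ lies in $\Phi(w)$ if and only if $\ell(sw)<\ell(w)$. A positive root $\alpha\ne\alpha_s$ lies in $\Phi(sw)$ if and only if $s\alpha\in\Phi(w)$. For positive roots, write $\alpha\le\beta$ if every set $\Phi(w)$ containing $\beta$ contains $\alpha$. This is the dominance order of \cite{BrH}.

\begin{enumerate}
\item[(R1)] A root that is a non-negative combination of roots in $\Phi(w)$ lies in $\Phi(w)$. Any $\alpha,\beta\in\Phi(w)$ satisfy $(\alpha,\beta)>-1$.
\item[(R2)] Positive roots $\alpha,\beta$ are comparable if and only if $(\alpha,\beta)\ge1$. If $\alpha\le\beta$ and both differ from $\alpha_s$, then $s\alpha\le s\beta$ \cite[Section 2]{BrH}.
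\item[(R3)] Call a set of positive roots \emph{crossing} if $|(\alpha,\beta)|<1$ for any two distinct members. There is a constant $\kappa=\kappa(W,S)$ bounding the size of all crossing sets \cite{NR}.
\end{enumerate}
Thus a subset of $\Phi(w)$ is crossing exactly when it is an antichain.

Now let $G$ have a $BN$-pair. The axioms include $sBs^{-1}\not\subseteq B$ for $s\in S$. Elements of $\Delta=G/B$ are \emph{chambers}, and the \emph{Weyl distance} is defined by $\w(gB,hB)=w$ if $g^{-1}h\in BwB$. We identify $w\in W$ with the chamber $wB$, and we write $G_c$ for the stabilizer of a chamber $c$. Every pair of chambers $(x,y)$ can be moved by $G$ to $(1,\w(x,y))$.

\begin{enumerate}
\item[(B1)] Let $\w(x,x')=s\in S$ and $u=\w(x,c)$. Then either $\w(x',c)=su$, or else $\w(x',c)=u$ and $\ell(su)<\ell(u)$.
\item[(B2)] Let $\ell(uv)=\ell(u)+\ell(v)$. Then $\w(x,y)=uv$ if and only if there is a chamber $c$ with $\w(x,c)=u$ and $\w(c,y)=v$. Such a chamber is unique, and we say that it lies \emph{between} $x$ and $y$.
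\end{enumerate}

\begin{lem}\label{factor}
\begin{enumerate}
\item[(a)] If $c$ lies between $x$ and $y$, then $G_c=(G_c\cap G_x)(G_c\cap G_y)$.
\item[(b)] Every representative in $N$ of the inversion $t_i$ lies in $G_{w_{i-1}}G_{w_i}G_{w_{i-1}}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $g\in G_c$. By (B2), $\w(x,gy)=\w(x,y)$, so $gy=ay$ for some $a\in G_x$. The uniqueness in (B2) gives $ac=c$. Then $a^{-1}g$ fixes both $c$ and $y$.

(b) The subgroup $sBs^{-1}$ is contained in $B\cup BsB$ but not in $B$. Hence $BsB\subseteq B(sBs^{-1})B$. Take $s=s_i$ and conjugate by $w_{i-1}$.
\end{proof}

\section{Folding galleries}

\begin{prop}[cf.\ \cite{CH}]\label{fold}
Let $c,x,y$ be chambers and let $s_1\cdots s_m$ be a reduced word for $\w(x,y)$. Then $\w(c,x)^{-1}\w(c,y)$ is obtained from this word by deleting at most $\kappa$ letters.
\end{prop}

We first show that each fold enlarges a crossing set.

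\begin{lem}\label{cross}
Let $s\in S$ and suppose that $a=\alpha_s\in\Phi(u)\cap\Phi(v)$. If $\Phi(u)\cap\Phi(sv)$ contains a crossing set $E$, then $\Phi(u)\cap\Phi(v)$ contains a crossing set of size $|E|+1$.
\end{lem}

\begin{proof}
Write $\Psi=\Phi(u)\cap\Phi(v)$. For $\alpha\in E$ we have $\alpha\ne a$, $\alpha\in\Phi(u)$ and $s\alpha\in\Phi(v)$. Applying (R1) to the pairs $\alpha,a$ and $s\alpha,a$ gives
\begin{equation}\label{crossa}
|(\alpha,a)|=|(s\alpha,a)|<1 .
\end{equation}
Put
$$
E_1=\{\alpha\mid\alpha\in E,\ (\alpha,a)\ge0\},\qquad E_2=\{s\alpha\mid\alpha\in E,\ (\alpha,a)<0\}.
$$
Both sets are antichains, and their members have non-negative product with $a$. They lie in $\Psi$ by (R1), since $s\alpha=\alpha-2(\alpha,a)a$.

Let $M$ be the set of maximal elements of $E_1\cup E_2$. Let $D$ consist of the elements of $E_1$ that are $\le$ some element of $E_2$, together with the elements of $E_2$ that are $\le$ some element of $E_1$. Since $E_1$ and $E_2$ are antichains, so is $D$, and
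$$
M\cup D=E_1\cup E_2,\qquad M\cap D=E_1\cap E_2 .
$$
In particular, $|M|+|D|=|E|$.

We claim that $sD\subseteq\Psi$. Let $\alpha\in E_1$ and $\beta\in E_2$, so that $s\alpha\in\Phi(v)$ and $s\beta\in\Phi(u)$. If $\alpha\le\beta$, then $s\alpha\le s\beta$, and so $s\alpha\in\Phi(u)$. If $\beta\le\alpha$, then likewise $s\beta\in\Phi(v)$. This proves the claim.

Next we check that $(\gamma,s\eta)<1$ for all $\gamma\in M$ and $\eta\in D$. Suppose that one of $\gamma,\eta$ lies in $E_1$ and the other in $E_2$. Then $(\gamma,s\eta)=(s\gamma,\eta)$ is the product of two distinct members of $E$, and we are done. Otherwise both lie in $E_1\setminus E_2$ or both lie in $E_2\setminus E_1$. They are then distinct members of one antichain, and
$$
(\gamma,s\eta)=(\gamma,\eta)-2(\gamma,a)(\eta,a)\le(\gamma,\eta)<1 .
$$
Together with (\ref{crossa}), this shows that $\{a\}\cup M\cup sD$ is a disjoint union and an antichain in $\Psi$.
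\end{proof}

\begin{proof}[Proof of Proposition \ref{fold}]
Choose chambers $x=x_0,\dots,x_m=y$ with $\w(x_{i-1},x_i)=s_i$. Put $u_i=\w(x_i,c)$ and $v_i=s_{i+1}\cdots s_m$. Call $i$ a \emph{fold} if $u_i=u_{i-1}$. By (B1), the element $u_0u_m^{-1}=\w(c,x)^{-1}\w(c,y)$ is obtained by deleting the letters at the folds.

Let $r_i$ be the largest size of a crossing subset of $\Phi(u_i)\cap\Phi(v_i)$. If $i$ is not a fold, then $s_i$ maps $\Phi(u_i)\cap\Phi(v_i)$ into $\Phi(u_{i-1})\cap\Phi(v_{i-1})$, so $r_{i-1}\ge r_i$. If $i$ is a fold, then $r_{i-1}\ge r_i+1$ by (B1) and Lemma \ref{cross}. Thus there are at most $r_0\le\kappa$ folds.
\end{proof}

\section{Hyperbolic structures on groups with a $BN$-pair}

\subsection{Monotone structures}

\begin{lem}\label{mon}
Suppose that $\Ga(W,L)$ is hyperbolic. The following conditions are equivalent, and depend only on $[L]$.
\begin{enumerate}
\item[(a)] The inequality of Definition \ref{def-mon} holds for some $C$.
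\item[(b)] There is $K$ such that, for every $w$ and every geodesic $[1,w]$, each inversion of $w$ moves some point of $[1,w]$ by at most $K$.
\item[(c)] There is $K$ such that $|w'|_L\le|w|_L+kK$ whenever $w'$ is obtained from a reduced word for $w$ by deleting $k$ letters.
\end{enumerate}
\end{lem}

\begin{proof}
The triangle inequality gives (b)$\Rightarrow$(a), and (\ref{delete}) gives (c)$\Rightarrow$(a). By the Morse lemma, (b) depends only on $[L]$.

Assume (a). For a reflection $t$, let $m(t)$ be the midpoint of a geodesic $[1,t]$. Since $t$ exchanges the endpoints, it moves $m(t)$ by $O(1)$. If $t$ is an inversion of $u$, then $\d_L(t,u)\le|u|_L+C$, that is, $(t|u)_1\ge(|t|_L-C)/2$. Therefore
\begin{equation}\label{mid}
\d_L\big(m(t),[1,u]\big)=O(1)\quad\text{whenever $t$ is an inversion of $u$.}
\end{equation}
This proves (b).

To prove (c), fix a reduced word for $w$, with prefixes $w_j$ and inversions $t_j$. Let $r_j=\max_{i\le j}\d_L(1,m(t_i))$. Let $p_j$ be the point of a fixed geodesic $[1,w]$ at distance $\min\{r_j,|w|_L\}$ from $1$. We claim that $t_j$ moves $p_j$ by $O(1)$.

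Let $i\le j$ realize the maximum. By (\ref{mid}), both $m(t_i)$ and $m(t_j)$ are $O(1)$-close to $[1,w_j]$. Since $m(t_i)$ is at least as far from $1$ as $m(t_j)$, it is $O(1)$-close to $[m(t_j),w_j]$. The reflection $t_j$ moves both endpoints of this segment by $O(1)$, because $t_jw_j=w_{j-1}$. By (H1), it moves $m(t_i)$ by $O(1)$. Finally, (\ref{mid}) with $u=w$ shows that $m(t_i)$ is $O(1)$-close to $p_j$. This proves the claim.

Hence there is $K$ such that $\d_L(p_j,t_jg)\le\d_L(p_j,g)+K$ for all $j$ and all $g\in W$. The points $p_j$ occur in order along $[1,w]$. So for $i_1<\dots<i_k$ we obtain
$$
\d_L(1,t_{i_1}\cdots t_{i_k}w)\le\d_L(1,p_{i_1})+\d_L(p_{i_1},p_{i_2})+\dots+\d_L(p_{i_k},w)+kK=|w|_L+kK .
$$
By (\ref{delete}), this is (c).
\end{proof}

\subsection{Extension and restriction}

For a generating set $L$ of $W$, let $\Delta_L$ be the graph with vertex set $\Delta$ in which distinct chambers $x,y$ are adjacent if $\w(x,y)\in L\cup L^{-1}$. The map $g\mapsto gB$ is an equivariant quasi-isometry $\Ga(G,BLB)\to\Delta_L$.

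\begin{prop}\label{extend}
Let $[L]\in\H_m(W)$. Then the metric of $\Delta_L$ is bi-Lipschitz equivalent to the function $D(x,y)=|\w(x,y)|_L$, and $\Delta_L$ is hyperbolic.
\end{prop}

\begin{proof}
By Proposition \ref{fold} and Lemma \ref{mon}(c), there is $C_1$ such that
\begin{equation}\label{retract}
\d_L\big(\w(c,x),\w(c,y)\big)\le D(x,y)+C_1
\end{equation}
for all chambers $c,x,y$. In particular, $D(c,y)\le D(c,x)+D(x,y)+C_1$. Hence $D\le(1+C_1)\d$, where $\d$ is the metric of $\Delta_L$. Moving a pair of chambers into $W$ shows that $\d\le D$.

We next verify the four point condition for $D$. Let $x,y,z,z'$ be chambers. We may assume that $x,y\in W$. Let $x=c_0,\dots,c_n=y$ be a geodesic in $\Ga(W,L)$. The elements $\w(c_j,x)$ and $\w(c_j,y)$ are at distances $j$ and $n-j$ from $1$, and at distance $n$ from each other. Apply the four point condition in $\Ga(W,L)$ to these two elements, $1$, and $\w(c_j,z)$. By (\ref{retract}) we get
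\begin{equation}\label{convex}
D(c_j,z)\le\max\{D(x,z)-j,\ D(y,z)-(n-j)\}+O(1).
\end{equation}
The two terms are equal at $j(z)=\frac12(n+D(x,z)-D(y,z))$, which lies within $O(1)$ of $[0,n]$. For larger $j$ the second term is the larger one. The same statements hold for $z'$.

By symmetry we may assume $j(z')\le j(z)$. Choose an integer $j\in[0,n]$ within $O(1)$ of $j(z)$. Then (\ref{convex}) yields
$$
D(z,z')\le D(c_j,z)+D(c_j,z')+C_1\le D(x,z)+D(y,z')-D(x,y)+O(1),
$$
as required.

Adding $C_1$ to $D$ off the diagonal therefore gives a metric that satisfies the four point condition. It embeds isometrically in a geodesic hyperbolic space \cite[Theorem 4.1]{BS}. So $\Delta_L$ embeds quasi-isometrically in such a space, and is hyperbolic by \cite[Theorem III.H.1.9]{BH}.
\end{proof}

The converse rests on the following observation.

\begin{lem}\label{center}
Suppose that $\Delta_L$ is hyperbolic and that $c$ lies between $x$ and $y$. If a point $p$ is $O(1)$-close to both $[c,x]$ and $[c,y]$, then every element of $G_c$ moves $p$ by $O(1)$.
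\end{lem}

\begin{proof}
By (H1), this holds for the elements of $G_c\cap G_x$ and of $G_c\cap G_y$. Now apply Lemma \ref{factor}(a).
\end{proof}

\begin{prop}\label{restrict}
Every element of $\H(G,B)$ equals $[BLB]$ for some $[L]\in\H_m(W)$.
\end{prop}

\begin{proof}
Since $B$ is bounded, the structure has a representative $BL_0B$, where $L_0$ is symmetric and contains $S\cup\{1\}$. Let $\d$ be the metric of the hyperbolic graph $\Delta_{L_0}$.

Let $w\in L_0$. By Lemma \ref{factor}(a), $G_{w_i}\subseteq G_1G_w$ for every prefix $w_i$. So the elements of $G_{w_i}$ move the chamber $1$ by at most $2$. By Lemma \ref{factor}(b), every inversion of $w$ moves it by at most $6$. Hence, by (\ref{delete}), deleting at most $\kappa$ letters from a reduced word for $w$ gives an element of
$$
L=\{u\in W\mid\d(1,u)\le6\kappa+1\}.
$$
By Proposition \ref{fold}, the retraction $x\mapsto\w(1,x)$ is a $1$-Lipschitz map $\Delta_{L_0}\to\Ga(W,L)$. Consequently
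$$
\d_L\le\d\le(6\kappa+1)\d_L\quad\text{on }W.
$$
Thus $\Ga(W,L)$ embeds quasi-isometrically in $\Delta_{L_0}$ and is hyperbolic. Clearly $[BLB]=[BL_0B]$.

It remains to check condition (b) of Lemma \ref{mon}. Let $w\in W$ be arbitrary and let $t_i$ be an inversion of $w$. In $\Delta_{L_0}$, choose a point $p\in[1,w]$ that is $O(1)$-close to $[w_i,1]$ and $[w_i,w]$. It is also $O(1)$-close to $[w_{i-1},1]$ and $[w_{i-1},w]$. By Lemmas \ref{center} and \ref{factor}(b), a representative of $t_i$ moves $p$ by $O(1)$. By the Morse lemma, $p$ is $O(1)$-close to a vertex of any geodesic from $1$ to $w$ in $\Ga(W,L)$. That vertex is moved $O(1)$ by $t_i$.
\end{proof}

\subsection{Types of structures}

For $[L]\in\H_m(W)$, Proposition \ref{extend} allows us to regard $\partial\Ga(W,L)$ as a subset of $\partial\Delta_L$.

\begin{lem}\label{types}
Let $[L]\in\H_m(W)$ be non-trivial. The fixed points of $G$ in $\partial\Delta_L$ are exactly the fixed points of $W$ in $\partial\Ga(W,L)$. If $[BLB]$ is lineal, then it is orientable.
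\end{lem}

\begin{proof}
The group $W$ contains a loxodromic element. A point fixed by $G$ is one of its two limit points, so it lies in $\partial\Ga(W,L)$ and is fixed by $W$.

Conversely, let $W$ fix $\xi$. Let $e$ be a vertex on a uniform quasi-geodesic ray from $1$ to $\xi$ in $\Ga(W,L)$. An inversion $t$ of $e$ fixes $\xi$ and moves some point of $[1,e]$ by $O(1)$. By (H1), it moves $e$ by $O(1)$.

Let $b\in B$, so that $\w(1,be)=e$. Apply Proposition \ref{fold} with $c=e$, $x=1$ and $y=be$. It gives $e\,\w(e,be)=t_{i_1}\cdots t_{i_k}e$ for some inversions of $e$, with $k\le\kappa$. Hence
$$
D(e,be)=\d_L(e,t_{i_1}\cdots t_{i_k}e)=O(1).
$$
Letting $e$ tend to $\xi$, we see that $B$ fixes $\xi$. So does $G=\langle B,N\rangle$.

Finally, suppose that $\Delta_L$ is a quasi-line. Taking $x$ and $y$ far apart, we can find a chamber $c$ between them that is far from both. An isometry of a quasi-line that fixes two sufficiently distant points fixes both ends. By Lemma \ref{factor}(a), $G_c$ fixes both ends. By Lemma \ref{factor}(b), the conjugates of $G_c$ generate $G$.
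\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $[L]$ be monotone. By Proposition \ref{extend}, $[BLB]\in\H(G,B)$. By the same proposition, a set $BL'B$ is bounded with respect to $BLB$ if and only if $L'$ is bounded with respect to $L$. So the map in (a) is a well-defined order embedding. It is onto by Proposition \ref{restrict}. Part (b) follows from Lemma \ref{types}.

For (c), let $\beta$ be the Busemann pseudocharacter of an orientable lineal structure $[L]$. It vanishes on all reflections, so by (H4) the set of reflections is bounded. This set is invariant under conjugation, so each reflection moves every vertex by $O(1)$. Thus Lemma \ref{mon}(b) holds.
\end{proof}

\section{Kac--Moody lattices}

\subsection{Twin buildings and pseudocharacters}

Let $\Delta_\pm=\Lambda/B_\pm$, and let $T=B_+\cap B_-$, a finite group. We use the following facts \cite{AB,Rem}.

\begin{enumerate}
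\item[(K1)] Every panel of $\Delta_\pm$ has $q+1$ chambers. In particular, $B_\pm$ are commensurated in $\Lambda$. The group $\Lambda$ is generated by images of $SL_2(\mathbb F_q)$. Since $q\ge3$, it has no subgroup of index $2$.
\item[(K2)] The $\Lambda$-orbits on $\Delta_+\times\Delta_-$ are represented by the pairs $(B_+,wB_-)$, $w\in W$, whose stabilizers have order $|T|q^{\ell(w)}$. Since $q>|S|$, the series $\sum_wq^{-\ell(w)}$ converges.
\item[(K3)] Chambers $x\in\Delta_+$ and $y\in\Delta_-$ are \emph{opposite} if $(x,y)$ is in the orbit of $(B_+,B_-)$. In this case every panel containing $x$ has exactly one chamber that is not opposite to $y$, and symmetrically.
\end{enumerate}

\begin{lem}\label{opp}
Let $x\in\Delta_+$ be opposite to both $y$ and $y'$. For every $w\in W$ there is a chamber $x'$, opposite to both $y$ and $y'$, with $\w(x,x')=w$. In particular, $B_-$ meets every double coset $B_+wB_+$, and $\Lambda=B_+B_-B_+$. The same holds with the signs exchanged.
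\end{lem}

\begin{proof}
Follow a reduced word for $w$. At each step we must avoid at most three of the $q+1\ge4$ chambers of a panel. For the second claim take $x=B_+$ and $y=y'=B_-$, and note that $B_-$ is transitive on the chambers opposite to $y$.
\end{proof}

For a pseudocharacter $\varphi$ of $W$, define functions on $\Lambda$ by $\varphi^\pm(g)=\varphi(\w(B_\pm,gB_\pm))$.

\begin{lem}\label{qm}
The functions $\varphi^\pm$ are quasi-characters. Every pseudocharacter $\beta$ of $\Lambda$ is boundedly close to $\varphi_+^++\varphi_-^-$ for a unique pair $(\varphi_+,\varphi_-)$ of pseudocharacters of $W$. Moreover, $\beta$ is bounded on $B_\mp$ if and only if $\varphi_\pm=0$.
\end{lem}

\begin{proof}
By Proposition \ref{fold}, $\w(c,y)=\w(c,x)\,r\,\w(x,y)$, where $r$ is a product of at most $\kappa$ reflections. Since $\varphi$ vanishes on reflections, the first claim follows.

Conversely, let $\psi$ be a quasi-character that is bounded on $B_+$. It has bounded oscillation on the double cosets $B_+wB_+$, uniformly in $w$, and its restriction to $N$ defines a quasi-character of $W$. So $\psi$ is boundedly close to some $\varphi^+$. The same holds for $B_-$.

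Let $G_\pm$ be the closure of the image of $\Lambda$ in ${\rm Aut}(\Delta_\pm)$. These groups are compactly generated. By (K2), $\Lambda$ modulo a finite normal subgroup is a lattice in $G_+\times G_-$ with dense projections \cite{Rem}. For such a lattice, the Burger--Monod theorem \cite[Theorem 16]{BM} states that restriction is an isomorphism
$$
H^2_{cb}(G_+,\mathbb R)\oplus H^2_{cb}(G_-,\mathbb R)\to H^2_b(\Lambda,\mathbb R).
$$
The group $G_\pm$ acts on the contractible Davis realization of $\Delta_\pm$ with compact open stabilizers and contractible quotient. Hence $H^2_c(G_\pm,\mathbb R)=0$, and every class on the left is the coboundary of a continuous quasi-character. Also ${\rm Hom}(\Lambda,\mathbb R)=0$ by (K1). It follows that $\beta$ is boundedly close to $\psi_++\psi_-$, where $\psi_\pm$ is a continuous quasi-character of $G_\pm$. Since $B_\pm$ has compact closure in $G_\pm$, the previous paragraph applies to $\psi_\pm$.

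Finally, $\varphi_-^-$ vanishes on $B_-$, which meets every $B_+wB_+$ by Lemma \ref{opp}. So the restriction of $\beta$ to $B_-$ determines $\varphi_+$, and it is bounded exactly when $\varphi_+=0$. The other sign is symmetric.
\end{proof}

\subsection{Quasi-parabolic structures}

\begin{prop}\label{qp}
If $[X]\in\H(\Lambda)$ is quasi-parabolic, then $B_+$ or $B_-$ is bounded.
\end{prop}

\begin{proof}
Let $\xi$ be the fixed point and $\beta$ the Busemann pseudocharacter. In the notation of Lemma \ref{qm}, we may assume that $\varphi_+\ne0$. For $w\in W$, the set $E=B_-\cap B_+wB_+$ is finite, and $\beta=\varphi_+(w)+O(1)$ on $E$. Fix $w$ with $\varphi_+(w)$ so negative that $\beta(gh)\le\beta(g)-1$ for all $g\in\Lambda$ and $h\in E$.

Let $u\in B_+$. The chamber $x_0=B_+$ is opposite to $y=B_-$ and to $y'=uB_-$. By Lemma \ref{opp}, there are chambers $x_1,x_2,\dots$, opposite to both $y$ and $y'$, with $\w(x_k,x_{k+1})=w$. Choose $g_k,g_k'\in\Lambda$ taking $(x_0,y)$ to $(x_k,y)$ and $(x_k,y')$ respectively, with $g_0=1$ and $g'_0=u$.

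All increments $g_k^{-1}g_{k+1}$ and $(g_k')^{-1}g'_{k+1}$ lie in $E$. Extend both sequences backwards by uniform quasi-geodesic rays to $\xi$. The two resulting paths have bounded steps, and $\beta$ decreases linearly along them. They are therefore quasi-geodesic lines, with constants independent of $u$.

The elements $g_k^{-1}g_k'$ all lie in the finite set $B_+\cap B_-uB_-$. So the two lines have the same endpoints, and their Hausdorff distance is bounded independently of $u$. Thus $u$ is $O(1)$-close to the first line, and
$$
|u|_X\le C|\beta(u)|+C\qquad\text{for all }u\in B_+
$$
with a constant $C$.

Suppose that $B_+$ is unbounded. By this inequality it contains a loxodromic element. Moreover, for any two of its elements with negative $\beta$, the sets of positive powers are at finite Hausdorff distance. So $B_+$ is lineal, contrary to Lemma \ref{comm}.
\end{proof}

\subsection{Structures of general type}

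We use the following theorem of Maher and Tiozzo \cite[Theorem 1.1]{MT}. Suppose that a countable group $H$ has an action of general type on a separable hyperbolic space, and let $\mu$ be a symmetric probability measure whose support generates $H$. Then the $\mu$-random walk converges almost surely to a boundary point, and the law of this point has no atoms.

\begin{prop}\label{gt}
If $[X]\in\H_{gt}(\Lambda)$, then $B_+$ or $B_-$ is bounded.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{comm}, all chamber stabilizers act on $\Ga=\Ga(\Lambda,X)$ with general type. We will show that a random rectangle in $Z=\Delta_+\times\Delta_-$ contradicts (H3).

Fix representatives of the $\Lambda$-orbits on $Z$. For $z\in Z$, let $F(z)$ be the set of $g\in\Lambda$ such that $g^{-1}z$ is a representative. This is a finite non-empty set of vertices of $\Ga$, and $F(gz)=gF(z)$. By (K2), there is a probability measure $\nu$ on $\Lambda\backslash Z$ giving the orbit of $z$ a mass proportional to $1/|\Lambda_z|$.

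\smallskip
{\it Step 1.} Fix $z=(x,y)$. Let $(x_n)$ be the simple random walk from $x$ on the chamber graph of $\Delta_+$. We claim that the sets $F(x_n,y)$ converge in probability to a random point $\xi\in\partial\Ga$ whose law has no atoms.

Let $H=\Lambda_y$. The $H$-orbits on $\Delta_+$ correspond to the $\Lambda$-orbits on $Z$, with the same stabilizers. So $(Hx_n)$ is an irreducible Markov chain, reversible with respect to $\nu$. In particular it is recurrent, and the laws of the $Hx_n$ are bounded by a fixed multiple of $\nu$.

Let $\tau_1<\tau_2<\dots$ be the return times to $Hx$. After enlarging the probability space we can write $x_{\tau_k}=h_kx$, where $(h_k)$ is the random walk on $H$ with step distribution $\mu(g)=\mathbb P(x_{\tau_1}=gx)/|\Lambda_z|$. This measure is symmetric. Its support generates $H$ because the chamber graph is connected. Hence $h_k$ converges almost surely to a point $\xi$ whose law has no atoms.

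Let $k(n)$ be the least $k$ with $\tau_k\ge n$. Conditionally on the orbit $Hx_n$, the diameter of $F(x_n,y)\cup h_{k(n)}F(z)$ is almost surely finite, and its law does not depend on $n\ge1$. The laws of the $Hx_n$ are tight, so these diameters are tight as well. Since $k(n)\to\infty$, the claim follows.

\smallskip
{\it Step 2.} Call $(x,x',y,y')$ \emph{$(R,M)$-good} if
$$
(b|c)_a\le R,\qquad\d_X(a,b)\ge M,\qquad\d_X(a,c)\ge M
$$
for all $a\in F(x,y)$, $b\in F(x',y)$ and $c\in F(x,y')$. This property is $\Lambda$-invariant.

Choose a representative $(x,y)$ according to $\nu$. Run independent simple random walks $(x_n)$ and $(y_n)$ from $x$ and $y$. By Step 1, $F(x_n,y)$ and $F(x,y_n)$ converge in probability to boundary points. Given $(x,y)$, these points are independent and their laws have no atoms, so they are almost surely distinct. Hence there is $R$ such that, for every $M$ and all sufficiently large $n$, the quadruple $(x,x_n,y,y_n)$ is $(R,M)$-good with probability greater than $3/4$. Fix $M>2R+16\delta$ and such an $n$.

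\smallskip
{\it Step 3.} Let $p_\pm^n$ be the $n$-step transition probabilities. They are symmetric, since the chamber graphs are regular. The probability that our random quadruple lies in the orbit of a given $Q=(x,x',y,y')$ is proportional to
$$
p^n_+(x,x')\,p^n_-(y,y')/|\Lambda_Q| .
$$
This does not change when $x$ is exchanged with $x'$, or $y$ with $y'$. So with positive probability all four quadruples obtained by these exchanges are good. For such a quadruple, choose one vertex in each of $F(x,y)$, $F(x',y)$, $F(x',y')$ and $F(x,y')$. The resulting quadrilateral contradicts (H3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The isomorphisms in (a) are given by Theorem \ref{main1}. If both $B_+$ and $B_-$ are bounded in a structure, then the structure is trivial by Lemma \ref{opp}. A subgroup that is bounded in one structure is bounded in all smaller ones. This proves (a).

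Let $\mathcal M$ be the set of structures in which both $B_+$ and $B_-$ are unbounded. They are lineal by Propositions \ref{qp} and \ref{gt}, and orientable by (K1). Their parametrization follows from (H4) and Lemma \ref{qm}. Any structure above an element of $\mathcal M$ lies in $\mathcal M$. Since lineal structures are minimal, the claim about comparability follows.
\end{proof}

\section{Groups of hyperbolic type}

\begin{lem}\label{affine}
An irreducible affine Coxeter group of rank at least $3$ has no non-trivial hyperbolic structure.
\end{lem}

\begin{proof}
Otherwise its translation subgroup $A$ contains a loxodromic element. Since $A$ is abelian and normal, the pair of limit points of this element is fixed pointwise by $A$ and preserved by the whole group. The corresponding Busemann homomorphism $A\to\mathbb R$ is non-zero and is invariant up to sign under the finite Weyl group. This is impossible, because that group acts irreducibly on $A\otimes\mathbb R$, which has dimension at least $2$.
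\end{proof}

From now on $(W,S)$ is of hyperbolic type. Its proper standard parabolic subgroups are finite or irreducible affine. If $n=2$, then $W$ is word hyperbolic. If $n\ge3$, it is hyperbolic relative to its affine standard parabolic subgroups, which have rank $n$. In both cases $[P]$ is an acylindrical hyperbolic structure of general type. Moreover, paths labeled by reduced words are uniformly Hausdorff close in $\Ga(W,P)$ to geodesics with the same endpoints (see \cite[Section 8]{Hru}). We need two more results.

\begin{enumerate}
\item[(D)] An element of a Coxeter group that is a product of $k$ reflections is a product of at most $k$ of its own inversions \cite[Theorem 1.1]{Dyer}. In an affine Coxeter group, every element is a product of a bounded number of reflections \cite{MP}.
\item[(KR)] Let $Y'$ be obtained by adding edges to a hyperbolic graph $Y$. Suppose that the $Y$-geodesics joining the endpoints of edges of $Y'$ have uniformly bounded diameter in $Y'$. Then $Y'$ is hyperbolic, and $Y$-geodesics are uniformly Hausdorff close in $Y'$ to $Y'$-geodesics with the same endpoints \cite[Corollary 2.4]{KR}.
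\end{enumerate}

The main step is to show that minimal galleries cannot stray from geodesics.

\begin{prop}\label{aligned}
Suppose that $[BLB]$ is a structure of general type, and let $\d$ be the metric of $\Delta_L$. There is $R$ such that $\d(c,[x,y])\le R$ whenever $c$ lies between $x$ and $y$.
\end{prop}

\begin{proof}
By Lemma \ref{center}, there is a chamber $e\in[x,y]$ that is moved $O(1)$ by all elements of $G_c$. We show that $\d(c,e)=O(1)$. After a translation we may assume that $c=1$ and $e\in W$.

Fix a reduced word $s_1\cdots s_m$ for $e$, with prefixes $e_i$ and inversions $t_i$. By Lemma \ref{factor}(a), $G_{e_i}\subseteq G_1G_e$, so all elements of $G_{e_i}$ move $e$ by $O(1)$. By Lemma \ref{factor}(b), so does every $t_i$. By (D), so does every prefix that lies in a proper standard parabolic subgroup.

If $e$ itself lies in such a subgroup, then $\d(1,e)=\d(e,e\cdot e)=O(1)$. Otherwise every $s\in S$ occurs in the word. If its first occurrence is $s_i$, then $e_{i-1}$ lies in a proper standard parabolic subgroup. Hence $s=e_{i-1}^{-1}t_ie_{i-1}$ moves $e$ by $O(1)$. Thus all elements of the generating set $B\cup BSB$ move $e$ by $O(1)$. The same is then true of two independent loxodromic elements of $G$ fixed in advance. By (H2), $\d(1,e)=O(1)$.
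\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Consider a structure of general type in $\H(G,B)$. By Theorem \ref{main1}, it equals $[BLB]$ with $L$ monotone. By Proposition \ref{aligned}, every factor $u$ of an element of $L$ satisfies $\d(1,u)\le2R+1$. So we may assume that $L$ is factorial.

The same proposition shows that paths labeled by reduced words are uniformly Hausdorff close to geodesics. Hence standard parabolic subgroups of $W$ are quasi-convex in $\Ga(W,L)$. By \cite[Proposition 3.14]{ABO} and Lemma \ref{affine}, the affine ones of rank at least $3$ are bounded. So we can add $P$ to $L$ without changing the structure.

Conversely, let $L\supseteq P$ be factorial, with $\Ga(W,L)$ unbounded. A path labeled by a reduced word for an element of $L$ has diameter at most $1$ on its vertex set in $\Ga(W,L)$. So (KR) applies to $\Ga(W,P)\subseteq\Ga(W,L)$. The latter graph is therefore hyperbolic, and reduced paths stay $O(1)$-close to its geodesics. Since $t_i$ moves $w_i$ by $1$, the structure $[L]$ is monotone by Lemma \ref{mon}(b).

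Gromov products are distances to geodesics up to $O(1)$. So those in $\Ga(W,L)$ are at most those in $\Ga(W,P)$ plus $O(1)$. The identity map of $W$ therefore induces an equivariant map $\partial\Ga(W,L)\to\partial\Ga(W,P)$, and $W$ fixes no point of $\partial\Ga(W,L)$. By Theorem \ref{main1}(b), $[BLB]$ is of general type. Clearly $[BPB]$ is the largest of these structures.

It remains to embed the poset of subsets of $\mathbb N$. By \cite[Proposition 5.13]{ABO} and \cite[Theorem 3.9]{AMS}, $W$ has a subgroup $H=F(a,b)\times K$, with $K$ finite, that is quasi-isometrically embedded and geometrically separated in $\Ga(W,P)$. The latter means that, for each $\e$, the $\e$-neighborhoods of distinct cosets of $H$ have uniformly bounded intersections. Let $A_i$ be the axis of $ab^i$ in the Cayley tree of $F(a,b)$. For a set $I$ of positive integers, let $L_I$ consist of $P$ and all factors of all powers of the elements $ab^i$, $i\in I$.

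We claim that $\langle ab^j\rangle$ is unbounded in $\Ga(W,L_I)$ for every integer $j\ge0$ not in $I$. Suppose that all its elements are products of boundedly many elements of $L_I$. In $\Ga(W,P)$, a geodesic representing an element of $L_I\setminus P$ lies $O(1)$-close to a translate of some $A_i$ with $i\in I$. Since polygons with boundedly many sides are thin, arbitrarily long segments of $A_j$ lie in a fixed neighborhood of translates $hA_i$ with $i\in I$. For long segments, geometric separation gives $h\in H$. So the periodic word $\cdots ab^jab^j\cdots$ shares arbitrarily long subwords with powers of the words $ab^i$, $i\in I$. This is impossible, since none of these powers contains $ab^ja$.

Taking $j=0$ shows that $\Ga(W,L_I)$ is unbounded. The claim also shows that $[L_I]\preccurlyeq[L_J]$ if and only if $J\subseteq I$. Passing to complements gives the required embedding. The statement about $\Lambda$ now follows from Theorem \ref{main2} and the countability of $\Lambda$.
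\end{proof}

\section{Open problems}

Theorem \ref{main1} holds over any field, while Section 6 uses finiteness of the covolume in an essential way.

\medskip\noindent{\bf Problem 8.1.} {\it Does Theorem \ref{main2} hold over all finite fields?}

\medskip
In Proposition \ref{aligned}, the hypothesis on $W$ is used only to bound reflection length in proper parabolic subgroups. We do not know a comparable statement without this bound.

\medskip\noindent{\bf Problem 8.2.} {\it For an arbitrary Coxeter group $W$, describe $\H_m(W)$ in terms of factorial subsets of $W$ and actions of proper parabolic subgroups that fix a point at infinity.}

\begin{thebibliography}{BCFS}

\bibitem[AB]{AB} P. Abramenko, K. Brown, \emph{Buildings: theory and applications}, Springer, 2008.

\bibitem[ABO]{ABO} C. Abbott, S. Balasubramanya, D. Osin, Hyperbolic structures on groups, \emph{Algebr. Geom. Topol.} 19 (2019); arXiv:1710.05197.

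\bibitem[AMS]{AMS} Y. Antol\'in, A. Minasyan, A. Sisto, Commensurating endomorphisms of acylindrically hyperbolic groups and applications, \emph{Groups Geom. Dyn.} 10 (2016).

\bibitem[Bal]{Bal} S. Balasubramanya, A survey on classifying hyperbolic actions of groups, arXiv:2310.09455.

\bibitem[BCFS]{BCFS} U. Bader, P.-E. Caprace, A. Furman, A. Sisto, Hyperbolic actions of higher-rank lattices in rank-one factors, arXiv preprint, 2022.

\bibitem[BH]{BH} M. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BM]{BM} M. Burger, N. Monod, Continuous bounded cohomology and applications to rigidity theory, \emph{Geom. Funct. Anal.} 12 (2002).

\bibitem[BrH]{BrH} B. Brink, R. Howlett, A finiteness property and an automatic structure for Coxeter groups, \emph{Math. Ann.} 296 (1993).

\bibitem[BS]{BS} M. Bonk, O. Schramm, Embeddings of Gromov hyperbolic spaces, \emph{Geom. Funct. Anal.} 10 (2000).

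\bibitem[CF]{CF} P.-E. Caprace, K. Fujiwara, Rank-one isometries of buildings and quasi-morphisms of Kac--Moody groups, \emph{Geom. Funct. Anal.} 19 (2010).

\bibitem[CH]{CH} X. Chen, H. Hu, The boundedness of Lusztig's $\mathbf a$-function, arXiv preprint, 2025.

\bibitem[CR]{CR} P.-E. Caprace, B. R\'emy, Simplicity and superrigidity of twin building lattices, \emph{Invent. Math.} 176 (2009).

\bibitem[Dy]{Dyer} M. Dyer, On minimal lengths of expressions of Coxeter group elements as products of reflections, \emph{Proc. Amer. Math. Soc.} 129 (2001).

\bibitem[Hae]{Hae} T. Haettel, Hyperbolic rigidity of higher rank lattices, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 53 (2020).

\bibitem[Hru]{Hru} G. C. Hruska, Relative hyperbolicity and relative quasiconvexity for countable groups, \emph{Algebr. Geom. Topol.} 10 (2010).

\bibitem[KR]{KR} I. Kapovich, K. Rafi, On hyperbolicity of free splitting and free factor complexes, \emph{Groups Geom. Dyn.} 8 (2014).

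\bibitem[MP]{MP} J. McCammond, T. K. Petersen, Bounding reflection length in an affine Coxeter group, \emph{J. Algebraic Combin.} 34 (2011).

\bibitem[MS]{MS} N. Monod, Y. Shalom, Cocycle superrigidity and bounded cohomology for negatively curved spaces, \emph{J. Differential Geom.} 67 (2004).

\bibitem[MT]{MT} J. Maher, G. Tiozzo, Random walks on weakly hyperbolic groups, \emph{J. Reine Angew. Math.} 742 (2018).

\bibitem[NR]{NR} G. Niblo, L. Reeves, Coxeter groups act on CAT(0) cube complexes, \emph{J. Group Theory} 6 (2003).

\bibitem[OO]{OO} D. Osin, K. Oyakawa, Classifying group actions on hyperbolic spaces, arXiv preprint, 2025.

\bibitem[Rem]{Rem} B. R\'emy, Construction de r\'eseaux en th\'eorie de Kac--Moody, \emph{C. R. Acad. Sci. Paris} 329 (1999).

\end{thebibliography}

\end{document}
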